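\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem*{lemma*}{Lemma}
\newtheorem*{corollary*}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Pt}{Pt}
\DeclareMathOperator{\Evol}{Evol}
\DeclareMathOperator{\evol}{evol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ham}{Ham}
\title[Lie's second theorem without regularity]{Flat connections and Lie's second theorem without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A flat connection on an infinite dimensional fiber bundle is integrable as soon as parallel transport exists along each single smooth curve. Nothing has to be assumed about the dependence on the curve. This removes the regularity of the structure group from the integrability theorem of Kriegl and Michor. It also gives a necessary and sufficient condition for a homomorphism of Lie algebras to integrate, for a simply connected source group and an arbitrary target. Examples show that regularity of the target is not necessary for all homomorphisms to integrate, that a smooth exponential mapping is not sufficient, and that the parallel transport of a curved connection can exist and be discontinuous in the curve.
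\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In finite dimensions a flat principal connection has local horizontal sections. Consequently a homomorphism of Lie algebras comes from a homomorphism of Lie groups if the source group is simply connected; this is Lie's second theorem. Both facts rest on the theory of ordinary differential equations, which breaks down beyond Banach spaces. The usual substitute is \emph{regularity}: each smooth curve in the Lie algebra is the logarithmic derivative of a curve in the group, and the second curve depends smoothly on the first.

Lie's second theorem for regular targets goes back to \cite{OMYK} and, with this definition, to Milnor \cite{Mi}. Kriegl and Michor \cite[6.1, 6.2, 7.2, 7.3]{KM} derived it from their main result: for a regular structure group parallel transport exists and is smooth in the curve, and flat connections are integrable. See \cite{GN} and \cite{MM} for recent accounts.

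Two ways to relax the hypothesis are known. Hanusch \cite{Ha}, continuing \cite{Gl}, showed that for Fr\'echet Lie groups the smooth dependence is automatic if \emph{all} curves in the Lie algebra integrate. And if the source group is locally exponential, the target needs only a smooth exponential mapping, see \cite[Section IV.1]{Ne}. There are also the Frobenius theorems of \cite{Te} and \cite{Ey}, which presuppose smooth flows on the total space. The hypothesis does matter, since Han and Saluta \cite{HS} have constructed non-regular Lie groups with complete model spaces.

Our main result, Theorem \ref{main}, makes no assumption on a structure group: \emph{a connection is integrable if and only if it is flat and parallel transport exists along each single smooth curve.} As a consequence (\ref{lie}), a bounded homomorphism $f:\g\to\h$ integrates from a simply connected Lie group $G$ to an arbitrary Lie group $H$ if and only if, for each smooth curve in $G$, the image under $f$ of its logarithmic derivative integrates in $H$. The same method treats actions and representations (\ref{action}).

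The proof in \cite{KM} differentiates parallel transport with respect to the curve. That route is closed here. We exhibit a principal connection over $\R^2$ whose parallel transport exists along all curves and is not even continuous in the curve (\ref{curved}). So flatness must be used before any smoothness is known. We do this by the bisection argument from Goursat's proof of Cauchy's theorem \cite{Gou}. The nested squares shrink so fast that a single smooth curve can run around all of them, and the lift of this curve supplies the estimates. Infinite concatenation of this kind is familiar from the general curve lemma \cite[12.2]{Book}, and it is also used in \cite{Ha} and \cite{HS}.

One may ask for conditions on the target alone under which all homomorphisms integrate. There are two natural candidates, and we show that neither is the right one. Regularity is too strong. A weaker property, which we call conditional regularity, suffices (\ref{cond}), and there is a non-regular group which has it (\ref{nonreg}). A smooth exponential mapping is too weak. There are contractible Fr\'echet Lie groups $G$ and $H$ with the same Lie algebra, $G$ regular and $H$ with a smooth exponential mapping, such that the identity does not integrate to $G\to H$ (\ref{noexp}). We do not obtain a characterization of the good targets by a property of $H$ alone; see \ref{rem}.

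Section \ref{s2} fixes notation and extends the theorem of Hanusch to convenient Lie groups. Section \ref{s3} contains the main theorem and Section \ref{s4} its consequences for Lie theory. The examples occupy Sections \ref{s5} and \ref{s6}.

\section{Curves and evolutions}\label{s2}

\subsection{Conventions}
We work in the convenient calculus of \cite{Book}, which is summarized in \cite[Section 2]{KM}. A mapping is smooth if it maps smooth curves to smooth curves. A curve in a convenient vector space is smooth if its composites with all continuous linear functionals are smooth. On Fr\'echet spaces this is the usual notion of smoothness.

Manifolds are modelled on $c^\infty$-open subsets of convenient vector spaces and carry the final topology for their smooth curves, so smooth mappings are continuous. They are assumed to be Hausdorff, but global smooth functions need not separate points. Simply connected manifolds are connected.

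\subsection{Evolutions}\label{evo}
Let $G$ be a Lie group with Lie algebra $\g$, and let $\mu_g$ and $\mu^g$ be the left and right translations. Put $R_X(g)=T_e\mu^g.X$, so that $[R_X,R_Y]=-R_{[X,Y]}$. Let $\kappa\in\Omega^1(G;\g)$ be the right Maurer--Cartan form, $\kappa(R_X)=X$. The right logarithmic derivative of a smooth mapping $F:M\to G$ is $\delta F=F^*\kappa$. We recall from \cite[3.9, 5.1]{KM} that
\[
\delta(F_1F_2)=\delta F_1+\Ad(F_1)\delta F_2,\qquad d\,\delta F-\tfrac12[\delta F,\delta F]_\wedge=0,
\]
and that $\partial_t\Ad(u(t))Y=[\delta u(t),\Ad(u(t))Y]$ for a curve $u$. On a connected manifold, $\delta F$ determines $F$ up to a right translation.

An \emph{evolution} of $X\in C^\infty(\R,\g)$ is a smooth curve $u=\Evol(X):\R\to G$ with $u(0)=e$ and $\delta u=X$. It is unique. It exists as soon as $\delta u=X$ can be solved near each $t\in\R$, see \cite[5.2]{KM}. The group is \emph{semiregular} if every $X$ has an evolution. It is \emph{regular} if moreover $\evol(X)=\Evol(X)(1)$ is smooth in $X$.

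\subsection{Infinite concatenation}\label{conc}
Fix a smooth function $\beta:\R\to[0,1]$ which is $0$ near $(-\infty,0]$ and $1$ near $[1,\infty)$. For $n\ge1$ put
\[
t_n=1-\tfrac1n,\qquad I_n=[t_n,t_{n+1}],\qquad \beta_n(t)=\beta\bigl(n(n+1)(t-t_n)\bigr).
\]
A \emph{path} is a smooth curve considered on $[0,1]$. Products of paths are written in the order in which they are traversed, each factor being reparametrized by $\beta$. The reversed path of $c$ is $c^{-1}$.

\begin{lemma*}
Let $c_n$ be paths in $\R^2$ with $c_n(1)=c_{n+1}(0)$ and $|c_n^{(k)}|\le C_k2^{-n}$ on $[0,1]$ for all $k,n\ge1$. Then there is a smooth curve $c_1c_2c_3\cdots$ which equals $c_n\circ\beta_n$ on $I_n$ and is constant on $(-\infty,0]$ and on $[1,\infty)$. Its $k$-th derivative is bounded by $M_k\max(C_1,\dots,C_k)$, with universal constants $M_k$.
\end{lemma*}

\begin{proof}
The pieces are constant near the ends of the $I_n$, and the points $c_n(0)$ converge. On $I_n$ the $k$-th derivative is bounded by a universal multiple of $\max(C_1,\dots,C_k)\,n^{2k}2^{-n}$. So all derivatives tend to $0$ at $t=1$.
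\end{proof}

The next result is due to Hanusch \cite{Ha} for Fr\'echet Lie groups. We adapt his method to groups whose multiplication need not be continuous for the product topology.

\begin{theorem}\label{semi}
Every semiregular Lie group is regular.
\end{theorem}

\begin{proof}
Let $G$ be semiregular. First let $Y:\R^2\to\g$ be smooth with $Y(0,\cdot)=0$. Write $Y(s,t)=sY_1(s,t)$ with $Y_1$ smooth, and put $v_s=\Evol(Y(s,\cdot))$. We claim that $v_s(1)\to e$ for $s\to0$, and that for each smooth function $\lambda$ near $e$
\begin{equation}\label{e1}
\partial_s|_0\,\lambda(v_s(1))=d\lambda\Bigl(\int_0^1Y_1(0,t)\,dt\Bigr).
\end{equation}
It suffices to check this along sequences with $0<|s_n|\le2^{-n}$. Put $Z=\beta_n'\,Y(s_n,\beta_n)$ on $I_n$ and $Z=0$ elsewhere. After composition with a continuous linear functional, the $k$-th derivative of $Z$ is $O(n^{2k+2}2^{-n})$ on $I_n$. So $Z$ is smooth. For $\gamma=\Evol(Z)$ we have
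\[
v_{s_n}(\beta_n(\tau))=\gamma(\tau)\gamma(t_n)^{-1}\qquad(\tau\in I_n).
\]
Hence $v_{s_n}([0,1])$ lies in any given neighborhood of $e$ for large $n$, and
\[
\frac{\lambda(v_{s_n}(1))-\lambda(e)}{s_n}=\int_0^1\bigl(R_{Y_1(s_n,t)}\lambda\bigr)(v_{s_n}(t))\,dt.
\]
The function $(s,t,\tau,\tau')\mapsto(R_{Y_1(s,t)}\lambda)(\gamma(\tau)\gamma(\tau')^{-1})$ is smooth near $\R^2\times\{(1,1)\}$. So the integrand converges uniformly to $d\lambda(Y_1(0,t))$, and \eqref{e1} follows.

Now let $X:\R^2\to\g$ be smooth and put $g_s=\Evol(X(s,\cdot))$. Then $g_{s_0+s}=g_{s_0}v_s$, where $Y(s,t)=\Ad(g_{s_0}(t)^{-1})(X(s_0+s,t)-X(s_0,t))$. So $s\mapsto g_s(1)$ is continuous, and for each local smooth function $\lambda$ we have $\partial_s\lambda(g_s(1))=d\lambda(\dot g_s)$ with
\[
\dot g_s:=T_e\mu_{g_s(1)}\int_0^1\Ad(g_s(t)^{-1})\,\partial_sX(s,t)\,dt.
\]
The tangent group $TG\cong\g\rtimes G$ is again semiregular. Indeed, differentiation shows, as in \cite[5.9]{KM}, that a curve $(U,X)$ in its Lie algebra has the evolution $\bigl(\Ad(g(t))\int_0^t\Ad(g^{-1})U,\ g(t)\bigr)$, where $g=\Evol(X)$. In particular $\dot g_s=\evol_{TG}((\partial_sX,X)(s,\cdot))$, and $d\lambda$ is a local smooth function on $TG$.

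By induction on $k$, simultaneously for all semiregular groups, all the functions $s\mapsto\lambda(g_s(1))$ are therefore of class $C^k$. Composing charts with linear functionals we see that $s\mapsto g_s(1)$ is smooth. By the exponential law \cite[2.3]{KM}, $\evol$ is smooth.
\end{proof}

\section{Complete connections}\label{s3}

\subsection{Connections and parallel transport}\label{conn}
Let $(E,p,M,S)$ be a smooth fiber bundle with standard fiber $S$ and with a connection. Over a chart $U$ of $M$ on which $E$ is trivial, the horizontal vectors at $(x,z)\in U\times S$ are the $(\xi,\Gamma_\xi(x)(z))$. Here $\Gamma_\xi(x)$ is a vector field on $S$ which is linear in $\xi$ and smooth in $(x,\xi,z)$. The connection is \emph{flat} if its curvature
\[
d\Gamma_\eta(x)\xi-d\Gamma_\xi(x)\eta+[\Gamma_\xi(x),\Gamma_\eta(x)]
\]
vanishes. This is the vertical part of the bracket of the horizontal lifts of any two vector fields with the values $\xi$ and $\eta$ at $x$.

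The connection is \emph{complete} if for each smooth curve $c:\R\to M$ there is a diffeomorphism
\[
\R\times E_{c(0)}\to c^*E,\qquad(t,u)\mapsto(t,\Pt_c(t,u)),
\]
such that $\Pt_c(\cdot,u)$ is a horizontal lift of $c$ starting at $u$. This is a condition on one curve at a time.

The diffeomorphism relates $\partial_t$ to its horizontal lift. So horizontal lifts of curves are unique, also on subintervals. For a path $c$ we write $\Pt(c,u)=\Pt_c(1,u)$. By uniqueness this transport is invariant under reparametrization and compatible with products and reversal. Pullbacks of flat connections are flat, and pullbacks of complete ones are complete.

\subsection{Staircases}\label{stair}
Let $Q\subset\R^2$ be a square with sides parallel to the axes. Let $Q^+$ and $Q^-$ be the two paths along its boundary from the lower left to the upper right corner, $Q^+$ going to the right first. Divide $Q$ into four quarters, and denote steps of half a side to the right and upwards by $\mathsf r$ and $\mathsf u$. In the list
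\[
Q^+=\mathsf{rruu},\quad\mathsf{ruru},\quad\mathsf{ruur},\quad\mathsf{urur},\quad\mathsf{uurr}=Q^-
\]
any two neighbors have the form $a\,(Q')^+b$ and $a\,(Q')^-b$. Here $Q'$ is a quarter of $Q$, and $a$, $b$ are possibly constant paths with two steps altogether. We call these four triples $(a,Q',b)$ the \emph{reductions} of $Q$.

A \emph{descent} in $Q_0$ is a sequence $(a_n,Q_n,b_n)_{n\ge1}$ in which the $n$-th term is a reduction of $Q_{n-1}$. The \emph{staircases} in $Q_0$ are the paths
\[
a_1\cdots a_n\,Q_n^\pm\,b_n\cdots b_1\quad(n\ge0)\qquad\text{and}\qquad(a_1a_2\cdots)(b_1^{-1}b_2^{-1}\cdots)^{-1},
\]
formed with any descent. We apply Lemma \ref{conc} to the $a_i$ and to the $b_i^{-1}$, filling up finite products with constant paths. This parametrizes all staircases $\sigma$ in a square of side $h$ in such a way that
\begin{equation}\label{e2}
|\sigma^{(k)}|\le N_kh\qquad(k\ge1),
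\end{equation}
with universal constants $N_k$.

\begin{lemma}\label{square}
For a complete flat connection on a fiber bundle $E\to\R^2$ we have $\Pt(Q^+,\cdot)=\Pt(Q^-,\cdot)$ for each square $Q$.
\end{lemma}

\begin{proof}
We begin with an observation. Given a descent in $Q_0$ and a point $u_0\in E$ over the lower left corner of $Q_0$, put
\[
u_n=\Pt(a_1\cdots a_n,u_0),\qquad u_\infty=\Pt(a_1a_2\cdots,u_0)=\lim u_n.
\]
\begin{itemize}
\item[$(*)$] \emph{If $\sigma_n$ is a staircase in $Q_n$ for each $n\ge1$, then there is a smooth curve $\gamma$ in $E$ with $\gamma(1)=u_\infty$ such that $\gamma(I_n)$ contains the horizontal lift of $\sigma_n$ starting at $u_n$.}
\end{itemize}
Indeed, by \eqref{e2} the paths $c_n=a_n\sigma_n\sigma_n^{-1}$ satisfy the hypothesis of Lemma \ref{conc}. Let $\gamma$ be the horizontal lift of $c_1c_2\cdots$ starting at $u_0$. Then $\gamma(t_{n+1})=u_n$, so $\gamma(1)=u_\infty$.

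Call a pair $(Q,u)$ \emph{bad} if $\Pt(Q^+,u)\ne\Pt(Q^-,u)$. Suppose that there is a bad pair $(Q_0,u_0)$.

\emph{Step 1: passing to a chart.} If $(Q,u)$ is bad, then two neighbors in the list of \ref{stair} transport $u$ to different points. So $(Q',\Pt(a,u))$ is bad for some reduction $(a,Q',b)$. Thus there is a descent for which all pairs $(Q_n,u_n)$ are bad. Let $O\subset E$ be the domain of a chart around its limit $u_\infty$.

For some $n$, all staircases in $Q_n$ transport $u_n$ into $O$. Otherwise we could choose a counterexample $\sigma_n$ for each $n$, contradicting $(*)$. We rename this pair $(Q_0,u_0)$ and discard the descent. Composing the chart with a linear functional, we obtain a smooth function $\lambda:O\to\R$ with
\[
\varepsilon:=|\lambda(\Pt(Q_0^+,u_0))-\lambda(\Pt(Q_0^-,u_0))|>0.
\]

\emph{Step 2: bisection.} The function $\sigma\mapsto\lambda(\Pt(\sigma,u_0))$ is defined on all staircases in $Q_0$. Applying the triangle inequality to the list of \ref{stair} at each stage, we find a new descent such that
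\[
\Delta_n:=\lambda\bigl(\Pt(a_1\cdots a_nQ_n^+b_n\cdots b_1,u_0)\bigr)-\lambda\bigl(\Pt(a_1\cdots a_nQ_n^-b_n\cdots b_1,u_0)\bigr)
\]
satisfies
\begin{equation}\label{e3}
|\Delta_n|\ge\varepsilon4^{-n}\qquad\text{for all }n.
\end{equation}
From now on $u_n$ and $u_\infty$ refer to this descent.

\emph{Step 3: the estimate.} The smooth curve $b=b_1^{-1}b_2^{-1}\cdots$ runs from the upper right corner of $Q_0$ to $p(u_\infty)$. At time $t_{n+1}$ it passes through the upper right corner of $Q_n$. Trivialize $E$ near $p(u_\infty)$. For $s$ near $1$ and $w$ near $u_\infty$, let $j(s,w)$ be the point over $b(s)$ with the same fiber coordinate as $w$. Put
\[
\Psi(s,w)=\lambda\bigl(\Pt_b(s,\cdot)^{-1}(j(s,w))\bigr).
\]
The point $\Pt_b(1,\cdot)^{-1}(u_\infty)$ is the transport of $u_0$ along a staircase, so it lies in $O$. By completeness, $\Psi$ is therefore defined and smooth on an open neighborhood of $(1,u_\infty)$ in $\R\times E$. With $\psi_n=\Psi(t_{n+1},\cdot)$ we have, for large $n$,
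\[
\Delta_n=\psi_n(\Pt(Q_n^+,u_n))-\psi_n(\Pt(Q_n^-,u_n)).
\]

Let $\xi_1,\xi_2$ be the horizontal lifts of the coordinate vector fields. By $(*)$, the lifts of $Q_n^\pm$ starting at $u_n$ lie in $\gamma^\pm(I_n)$ for two smooth curves $\gamma^\pm$ with $\gamma^\pm(1)=u_\infty$. The functions
\[
(s,t)\mapsto(\xi_i\xi_j\xi_k\Psi)(s,\gamma^\pm(t))
\]
are smooth near $(1,1)\in\R^2$, hence bounded near this point. So for large $n$ the lifts of $Q_n^\pm$ lie in the domain of $\psi_n$, and all $\xi_i\xi_j\xi_k\psi_n$ are bounded on them by a constant independent of $n$.

Let $h_n$ be the side of $Q_n$. The lift of $Q_n^+$ follows $\xi_1$ and then $\xi_2$, each for the time $h_n$. Apply Taylor's formula first along the second piece and then along the first. This gives
\[
\psi_n(\Pt(Q_n^+,u_n))=\Bigl(\psi_n+h_n(\xi_1+\xi_2)\psi_n+h_n^2\bigl(\tfrac12\xi_1^2+\xi_1\xi_2+\tfrac12\xi_2^2\bigr)\psi_n\Bigr)(u_n)+O(h_n^3),
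\]
where the remainder involves only third derivatives along the lift. For $Q_n^-$ the indices are exchanged. By flatness $[\xi_1,\xi_2]=0$, so
\[
\Delta_n=h_n^2\,([\xi_1,\xi_2]\psi_n)(u_n)+O(h_n^3)=O(8^{-n}).
\]
This contradicts \eqref{e3}.
\end{proof}

\begin{theorem}\label{main}
For a connection on a smooth fiber bundle $(E,p,M,S)$ the following are equivalent.
\begin{enumerate}
\item The connection is flat and complete.
\item The connection is \emph{integrable}: each point of $M$ has an open neighborhood $U$ with a bundle chart $E|U\cong U\times S$ in which all submanifolds $U\times\{z\}$ are horizontal.
\end{enumerate}
In this case the horizontal subbundle defines a foliation, and each leaf is a covering of a component of $M$. If $M$ is simply connected, one may take $U=M$.
\end{theorem}

\begin{proof}
Two charts as in (2) differ by diffeomorphisms of $S$ which are locally constant in the base point. So (2) implies (1): the curvature vanishes in these charts, and along a curve they can be joined one after the other.

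Assume (1). Identify a neighborhood $U$ of the given point with a $c^\infty$-open set containing $0$. We may assume that $U$ is star shaped, since $\{x:[0,1]x\subset U\}$ is again $c^\infty$-open. Define a fiber respecting bijection $\Phi:U\times E_0\to E|U$, where $\Phi(x,u)$ is the transport of $u$ along the path $t\mapsto\beta(t)x$.

Let $c:\R\to U$ be smooth and let $s_0\in\R$. Pull the connection back by $(s,t)\mapsto\beta(t)c(s_0s)$ and apply Lemma \ref{square} to the unit square. We get
\[
\Phi(c(s_0),u)=\Pt_c\bigl(s_0,\Phi(c(0),u)\bigr).
\]
Here $\Phi(c(0),\cdot)$ is a diffeomorphism. Hence $(s,u)\mapsto(s,\Phi(c(s),u))$ is a diffeomorphism $\R\times E_0\to c^*E$, and the curves $\Phi(c(\cdot),u)$ are horizontal. As $c$ was arbitrary, $\Phi$ and $\Phi^{-1}$ map smooth curves to smooth curves, and all $\Phi(U\times\{u\})$ are horizontal. This proves (2).

The open subsets of the plaques $U\times\{z\}$ generate a finer topology on $E$ for which $p$ is a covering. Its components are the leaves. If $M$ is simply connected, this covering is trivial. Then the global horizontal sections define a bijection $M\times E_{x_0}\to E$. In a chart as in (2) over a connected $U$, it is the product of $\Id_U$ with a parallel transport. So it is a diffeomorphism.
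\end{proof}

\begin{corollary}\label{princ}
Let $(P,p,M,G)$ be a principal bundle with an arbitrary Lie group as structure group. A principal connection on $P$ is integrable if and only if it is flat and each smooth curve in $M$ has a horizontal lift near each parameter value.
\end{corollary}

\begin{proof}
Right translates of horizontal curves are horizontal. As in \cite[5.2]{KM}, the local lifts of $c$ are unique up to right translation and can be joined to a global lift $\gamma$. Then $\Pt_c(t,\gamma(0).g)=\gamma(t).g$ shows that the connection is complete. Now apply Theorem \ref{main}. The converse is clear.
\end{proof}

For regular $G$ the lifts always exist, and we recover \cite[6.2]{KM}.

\section{Lie theory without regularity}\label{s4}

\begin{theorem}\label{dev}
Let $M$ be simply connected, let $H$ be any Lie group, and let $\varphi\in\Omega^1(M;\h)$. There is a smooth mapping $F:M\to H$ with $\delta F=\varphi$ if and only if $d\varphi-\frac12[\varphi,\varphi]_\wedge=0$ and $\varphi(c')$ has an evolution for each smooth curve $c:\R\to M$.
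\end{theorem}

\begin{proof}
If $F$ exists, the equation holds by \ref{evo}, and $F(c(t))F(c(0))^{-1}$ is an evolution of $\varphi(c')$.

Conversely, the vectors $(\xi,R_{\varphi(\xi)}(h))$ are the horizontal vectors of a principal connection on $M\times H$. Its curvature is the right invariant field of $d\varphi(\xi,\eta)-[\varphi(\xi),\varphi(\eta)]=0$. The curve $(c,\Evol(\varphi(c')))$ is a horizontal lift of $c$. By \ref{princ} and \ref{main} there is a global horizontal section $(\Id,F)$, and this means that $\delta F=\varphi$.
\end{proof}

\begin{theorem}\label{lie}
Let $G$ be a simply connected Lie group, let $H$ be any Lie group, and let $f:\g\to\h$ be a bounded homomorphism of their Lie algebras. The following are equivalent.
\begin{enumerate}
\item There is a smooth homomorphism $F:G\to H$ with $T_eF=f$.
\item For each smooth curve $c:\R\to G$, the curve $f\circ\delta c$ has an evolution in $H$.
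\end{enumerate}
The homomorphism $F$ is unique.
\end{theorem}

\begin{proof}
The form $\varphi=f\circ\kappa$ satisfies the Maurer--Cartan equation, and $\varphi(c')=f\circ\delta c$. A homomorphism as in (1) has $\delta F=\varphi$. This gives uniqueness and, by \ref{dev}, condition (2).

If (2) holds, \ref{dev} yields $F$ with $\delta F=\varphi$ and $F(e)=e$. We conclude as in \cite[7.3]{KM}. Since $\varphi$ is right invariant, $F\circ\mu^g$ and $\mu^{F(g)}\circ F$ have the same logarithmic derivative. They agree at $e$, so $F(g'g)=F(g')F(g)$.
\end{proof}

\subsection{Conditionally regular Lie groups}\label{cond}
Call a smooth curve $X$ in a convenient Lie algebra \emph{admissible} if for each $s\in\R$ the linear equation
\[
Y'(t)=[X(t),Y(t)],\qquad Y(0)=X(s),
\]
has a smooth solution on $\R$. A curve with an evolution $u$ is admissible: take $Y=\Ad(u)X(s)$. We call a Lie group \emph{conditionally regular} if, conversely, each admissible curve in its Lie algebra has an evolution. Regular Lie groups have this property.

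\begin{corollary*}
If $G$ is simply connected and $H$ is conditionally regular, then each bounded homomorphism $f:\g\to\h$ integrates to a unique smooth homomorphism $G\to H$.
\end{corollary*}

\begin{proof}
The curves $\delta c$ are admissible, and $f$ maps admissible curves to admissible curves. So \ref{lie}(2) holds.
\end{proof}

The next result is a version of the theorem of Lie and Palais. For locally exponential Lie algebras acting on finite dimensional manifolds, compare \cite{AN}.

\begin{theorem}\label{action}
Let $G$ be a simply connected Lie group and let $S$ be a manifold. Let $X\mapsto\zeta_X$ be a linear mapping from $\g$ to the vector fields on $S$ such that $\zeta_X(z)$ is smooth in $(X,z)$ and $[\zeta_X,\zeta_Y]=-\zeta_{[X,Y]}$. The following are equivalent.
\begin{enumerate}
\item The $\zeta_X$ are the fundamental vector fields of a smooth left action of $G$ on $S$.
\item For each smooth curve $c$ in $G$, the time dependent vector field $\zeta_{\delta c(t)}$ has a global flow $\phi_t$ such that $(t,z)\mapsto(t,\phi_t(z))$ is a diffeomorphism of $\R\times S$.
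\end{enumerate}
\end{theorem}

\begin{proof}
Given (1), let $\phi_t$ be the action of $c(t)c(0)^{-1}$.

Assume (2). The vector fields $(R_X,\zeta_X)$ are closed under brackets, so they span a flat connection on $G\times S\to G$. By (2) it is complete. Theorem \ref{main} gives a smooth mapping $\ell:G\times S\to S$ with $\ell(e,z)=z$ such that the graph of each $\ell(\cdot,z)$ is horizontal. The connection is invariant under the right translations of $G$. So $g\mapsto\ell(gh,z)$ and $g\mapsto\ell(g,\ell(h,z))$ both have horizontal graphs. They agree at $e$, hence everywhere.
\end{proof}

If $S$ is a convenient vector space and all $\zeta_X$ are linear, then the action is linear, by the uniqueness of lifts. So \ref{action} is also a criterion for the integrability of representations.

\section{Regularity is not necessary}\label{s5}

The group constructed in this section fails to be regular for the same reason as the group of Han and Saluta \cite{HS}: short curves produce arbitrarily long words. They use a nil algebra of Golod \cite{Go}. We keep Golod's count of monomials but stay inside the algebra of free power series, where an element can be recovered from its adjoint action.

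\subsection{Thin subspaces}
Let $T^n$ be the span of the words of length $n$ in two letters $x_1,x_2$. Let $\hat A=\prod_{n\ge0}T^n$ be the Fr\'echet algebra of noncommutative power series. A subscript $+$ means that the constant term vanishes. The \emph{order} $\ord a$ and the \emph{lowest term} of $a\ne0$ are the degree and the value of its first nonzero homogeneous component. Lowest terms multiply, so orders add.

For $\alpha\in(T^d)^*$ define the \emph{contractions} $\mathsf L_\alpha,\mathsf R_\alpha:\hat A\to\hat A$ on words as follows. If $w$ has length $d$, then $\mathsf L_\alpha(ww')=\alpha(w)w'$ and $\mathsf R_\alpha(w'w)=\alpha(w)w'$. Words of length less than $d$ are mapped to $0$. Thus
\begin{equation}\label{e4}
\mathsf L_\alpha(ab)=\mathsf L_\alpha(a)b,\qquad\mathsf R_\alpha(ba)=b\,\mathsf R_\alpha(a)\qquad\text{if }\ord a\ge d.
\end{equation}
Contractions are linear combinations of composites of contractions with $d=1$.

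A subspace $C=\prod_nC_n$ with $C_n\subset T^n$ is \emph{thin} if $\sum_n(\dim C_n)z^n$ converges for $|z|<1$. Since $\dim T^n=2^n$, no thin subspace contains all words.

\begin{lemma*}
Each thin subspace $C$ lies in a thin subspace which contains all products of two elements of $C$, all contractions with $d=1$ of elements of $C$, and the series $(1+a)^{-1}$, $\exp a$, $\log(1+a)$ for all $a\in C_+$.
\end{lemma*}

\begin{proof}
Finite sums of thin subspaces are thin. For products and contractions the dimensions in degree $n$ are at most $\sum_i\dim C_i\dim C_{n-i}$ and $4\dim C_{n+1}$.

Now fix a power series in one variable and substitute $a\in C_+$. Give the linear coordinates on $C_i$ the weight $i$. The component of degree $n$ of the result is a $T^n$-valued polynomial in these coordinates, homogeneous of weight $n$. So its values span a space whose dimension is at most the number of monomials of weight $n$. The generating function of these numbers is $\prod_{i\ge1}(1-z^i)^{-\dim C_i}$. It converges for $|z|<1$, because $\sum_i(\dim C_i)|z|^i$ does.
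\end{proof}

\subsection{The group}\label{group}
Put $A_0=T^0\oplus T^1$, and obtain $A_{j+1}$ from $A_j$ by the lemma. Each $A_j$ is closed in $\hat A$, so $A=\bigcup_jA_j$ is a strict inductive limit of Fr\'echet spaces. It is therefore complete, and each bounded set lies in some $A_j$, see \cite[II.6]{Sch}. Hence a curve in $A$ is smooth if and only if it is smooth in $\hat A$ and maps each compact interval into some $A_j$.

Multiplication, inversion, $\exp$ and $\log$ are polynomial in each degree. It follows that $H=1+A_+$ is a Lie group. Its Lie algebra is $A_+$ with the commutator bracket, $\delta u=u'u^{-1}$, and $\exp:A_+\to H$ is a diffeomorphism.

The following lemma is in the spirit of the results on commuting elements of free algebras, see \cite{Be}.

\begin{lemma}\label{two}
If $a,b\in\hat A_+$ do not commute, then the algebra $B\subset\hat A_+$ which they generate contains two elements of the same order whose lowest terms are linearly independent.
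\end{lemma}

\begin{proof}
Suppose not. Choose noncommuting $s,t\in B$ for which the integer
\[
\nu=\ord[s,t]-\ord s-\ord t\ge0
\]
is minimal, and put $m=\ord s$, $n=\ord t$. For a suitable $\lambda\in\R$, the element $r=t^m-\lambda s^n$ is zero or has order greater than $mn$. We have
\[
[s,r]=\sum_{i=0}^{m-1}t^i[s,t]t^{m-1-i}.
\]
All summands have order $mn+m+\nu$, so their lowest terms are proportional. The coefficient of the lexicographically first word occurring in the lowest term is multiplicative, so it is the same for all summands. Hence their lowest terms are equal, and $\ord[s,r]=mn+m+\nu$. Thus $s$ and $r$ do not commute, and $\ord[s,r]-\ord s-\ord r<\nu$. This is a contradiction.
\end{proof}

\begin{theorem}\label{nonreg}
The Lie group $H$ of \ref{group} is conditionally regular but not regular. So for every simply connected Lie group $G$, every bounded homomorphism $\g\to\h$ integrates, although $H$ is not regular.
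\end{theorem}

\begin{proof}
\emph{$H$ is not regular.} For given $j$ choose a word $w=x_{i_1}\cdots x_{i_n}\notin A_j$. The mapping $t\mapsto\exp(t_1x_{i_1})\cdots\exp(t_nx_{i_n})$ has the derivative $\partial_1\cdots\partial_n$ equal to $w$ at $0$. So it has values outside the closed subspace $A_j$ for arbitrarily small $t\in\R^n$. Its value at $t$ is $\evol(\sum_lt_lb_lx_{i_l})$, where the $b_l$ are fixed bump functions of integral $1$ with disjoint supports in $(0,1)$, arranged from right to left.

We thus find curves $X_j\to0$ in the Fr\'echet space $C^\infty(\R,T^1)$ with $\evol(X_j)\notin A_j$. If $H$ were regular, the sequence $\evol(X_j)$ would converge, and so it would be bounded in $A$. This is impossible.

\emph{$H$ is conditionally regular.} Let $X$ be an admissible curve in $A_+$. If all values of $X$ commute, then $\exp\int_0^tX$ is an evolution. Otherwise choose noncommuting values $a$ and $b$ of $X$.

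Solving degree by degree, we obtain a smooth curve $u$ in $1+\hat A_+$ with $u'=Xu$ and $u(0)=1$. Fix a compact interval, and call a curve in $\hat A$ \emph{good} if it maps this interval into some $A_j$. It suffices to show that $u$ is good. Good curves are closed under sums, products and contractions, and under inversion if the constant term is $1$.

The equation $Y'=[X,Y]$ has unique solutions in $\hat A$, again by induction on the degree, namely $Y=uY(0)u^{-1}$. So $uau^{-1}$ and $ubu^{-1}$ are good, by admissibility. Take $p_1,p_2\in B$ as in Lemma \ref{two}, of order $d$. The curves $P_i=up_iu^{-1}$ are good, and $P_i$ has the same lowest term as $p_i$. Choose $\alpha_1,\alpha_2\in(T^d)^*$ dual to these two lowest terms.

Let $u_{<d}$ be the part of $u$ of degree less than $d$, which is good. Apply $\mathsf R_{\alpha_i}$ to the equation $up_i=P_iu$. By \eqref{e4},
\[
u\,\mathsf R_{\alpha_i}(p_i)=P_i\,\mathsf R_{\alpha_i}(u)+\mathsf R_{\alpha_i}(P_iu_{<d}).
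\]
The element $\mathsf R_{\alpha_i}(p_i)\in A$ has constant term $1$. Multiplying by its inverse we get
\begin{equation}\label{e5}
u=P_1w_1+e_1=P_2w_2+e_2,
\end{equation}
with good curves $e_i$ and certain curves $w_i$ in $\hat A$. So $P_1w_1-P_2w_2$ is good. By \eqref{e4}, so are
\[
M_{11}w_1-M_{12}w_2\quad\text{and}\quad M_{21}w_1-M_{22}w_2,\qquad\text{where }M_{ki}=\mathsf L_{\alpha_k}(P_i).
\]
The $M_{ki}$ are good, and their constant terms form the unit matrix. Eliminating $w_2$ we see that $(M_{11}-M_{12}M_{22}^{-1}M_{21})w_1$ is good. The first factor is good with constant term $1$. Hence $w_1$ is good, and by \eqref{e5} so is $u$.

The last assertion of the theorem follows from Corollary \ref{cond}.
\end{proof}

\section{Two counterexamples among Fr\'echet Lie groups}\label{s6}

\subsection{Spaces of sequences}\label{seq}
A \emph{scale} is a family of numbers $r_{k,m}$, for $k,m\ge1$, with
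\[
r_{k,m}=1\quad(m\ge k),\qquad r_{k,m}\ge k\,r_{k,m+1}^2\quad(m<k).
\]
Let $V$ be a Fr\'echet space with defining seminorms $|\cdot|_1\le|\cdot|_2\le\cdots$. Let $\Lambda(V)$ be the Fr\'echet space of all sequences $x=(x_k)$ in $V$ for which the seminorms $\sup_k|x_k|_m/r_{k,m}$ are finite.

A set of sequences is bounded in $\Lambda(V)$ if and only if each component is bounded on it and, for each $m$, we have $|x_k|_m\le r_{k,m}$ on it for all large $k$. By Taylor's formula, a curve in $\Lambda(V)$ is smooth if and only if its components are smooth and each componentwise derivative is bounded in $\Lambda(V)$ on compact intervals. The space $\Lambda=\Lambda(\R)$ is an algebra with bounded multiplication, and it contains all sequences of polynomial growth.

Let $K\subset\Lambda$ be the additive group of all real sequences with $y_k=o(k)$. A set $Y$ of sequences is \emph{uniformly $o(k)$} if $\sup_{y\in Y}|y_k|$ is finite and $o(k)$.

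\begin{lemma}\label{K}
The group $K$ is a Lie group, diffeomorphic to $\Lambda$, with the following properties. A curve in $K$ is smooth if and only if it is smooth in $\Lambda$ and uniformly $o(k)$ on compact intervals. Compact subsets of $K$ are uniformly $o(k)$. The inclusion $K\to\Lambda$ induces the identity of the Lie algebra $\Lambda$.
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth odd nondecreasing function with $\chi=0$ on $[-1,1]$ and $\chi=1$ on $[2,\infty)$. Put
\[
\theta_k(y)=y+\sum_{m=1}^kr_{k,m}\,\chi(my/k).
\]
This is a diffeomorphism of $\R$ with $\theta_k'\ge1$, and it is the identity near $0$. For $m<k$ and $l\ge0$ we have
\[
|\theta_k^{(l)}(y)|\le C_l\,k\,r_{k,m+1}\le C_l\,r_{k,m}\ \text{ if }|y|\le\tfrac km,\qquad|\theta_k(y)|>r_{k,m}\ \text{ if }|y|\ge\tfrac{2k}m.
\]
So $\theta=(\theta_k)$ is a bijection $K\to\Lambda$, and $Y$ is uniformly $o(k)$ if and only if $\theta(Y)$ is bounded. In this case the sequences $(\theta_k^{(l)}(y_k))_k$, for $y\in Y$, form a bounded set in $\Lambda$ for each $l$. The same holds for the derivatives of $\theta_k^{-1}$ at $\theta_k(y_k)$, since they are universal polynomials in the $\theta_k^{(l)}(y_k)$ and in $1/\theta_k'(y_k)\le1$.

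We take $\theta$ as a global chart. The chain rule and \ref{seq} give the description of the smooth curves, and this shows that addition and inversion are smooth. The other two assertions are now clear.
\end{proof}

\begin{theorem}\label{curved}
There is a complete principal connection on $\R^2\times K$ whose parallel transport along the segments $\{s\}\times[0,1]$ is not continuous in $s$.
\end{theorem}

\begin{proof}
Choose bump functions $b_k:\R\to[0,1]$ with support in $(\frac1{k+1},\frac1k)$, with maximum $1$, and with $|b_k^{(l)}|\le C_lk^{2l}$. Then $\varphi=(k\,b_k(s))_k\,dt$ is a smooth $\Lambda$-valued $1$-form on the $(s,t)$-plane. Consider the associated connection, as in \ref{dev}. Along a smooth curve $(s(\tau),t(\tau))$ the lift starting at $0$ has to be
\[
y_k(\tau)=k\int_0^\tau b_k(s(\sigma))\,t'(\sigma)\,d\sigma.
\]
This is a smooth curve in $\Lambda$. The supports of the $b_k$ are disjoint, so
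\[
\sum_k\ \sup_{|\tau|\le T}\frac{|y_k(\tau)|}k\le\int_{-T}^T|t'(\sigma)|\,d\sigma<\infty.
\]
By Lemma \ref{K} the lift is a smooth curve in $K$. Hence the connection is complete.

The transport along $\{s\}\times[0,1]$ is the translation by $(k\,b_k(s))_k$. For $0\le s\le1$ these sequences are not uniformly $o(k)$. So they do not lie in a compact subset of $K$.
\end{proof}

\subsection{A path group}\label{path}
For the second example we need a regular Lie group with a quasimorphism that vanishes on all one parameter subgroups. A \emph{quasimorphism} is a real function $q$ on a group such that $q(gh)-q(g)-q(h)$ is bounded. It is \emph{homogeneous} if $q(g^n)=nq(g)$ for all $n\in\mathbb Z$. We use three known facts about the topological entropy $h_{\rm top}$ on the sphere $S^2$.
\begin{enumerate}
\item The group $\Ham(S^2)$ of Hamiltonian diffeomorphisms has a nonzero homogeneous quasimorphism $\psi$ with $|\psi|\le C\,h_{\rm top}$ for some constant $C$ (Brandenbursky and Marcinkowski \cite[Theorem 1]{BM}).
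\item The time one map of an autonomous vector field has entropy $0$ (Young \cite{Yo}).
\item The entropy of a mapping with Lipschitz constant $L\ge1$ is at most $2\log L$, see \cite[3.2.9]{KH}.
\end{enumerate}

The area preserving diffeomorphisms of $S^2$ form a regular Lie group \cite[43.12]{Book}. Its Lie algebra $\g_0$ consists of the Hamiltonian vector fields. For $X$ in the Fr\'echet space $W=C^\infty(\R,\g_0)$ let $\phi^X_t$ be the flow of the time dependent vector field $X$. By \cite[7.4]{KM}, $W$ is a regular Lie group $P$ with unit $0$ and with the operations
\[
(X*Y)(t)=X(t)+(\phi_t^X)_*Y(t),\qquad X^{-1}(t)=-(\phi^X_t)^*X(t).
\]
The mapping $X\mapsto\phi_1^X$ is a homomorphism onto $\Ham(S^2)$. For a curve $Z$ in the Lie algebra $W$ of $P$ we have
\begin{equation}\label{e6}
\Evol(Z)(r)(t)=(\partial_t\phi_{r,t})\circ\phi_{r,t}^{-1},
\end{equation}
where $r\mapsto\phi_{r,t}$ is the flow of the vector field $\int_0^tZ(r)(u)\,du$.

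Call a smooth mapping $f:V\to V'$ between Fr\'echet spaces \emph{controlled} if the following holds. For each $l\ge0$ and each continuous seminorm on $V'$ there is a continuous seminorm on $V$ such that $d^lf(x)(h_1,\dots,h_l)$ stays bounded in the first seminorm whenever $x$ and the $h_i$ stay bounded in the second. Composites of controlled mappings are controlled. Continuous linear mappings and smooth curves are controlled.

Call a regular Lie group structure on a Fr\'echet space \emph{controlled} if multiplication, inversion and $\exp$ are controlled, and if for each continuous seminorm there is a second one such that $\Evol(Z)([0,1])$ stays bounded in the first whenever $Z([0,1])$ stays bounded in the second.

The group $P$ is controlled. Indeed, consider a time dependent vector field on $S^2$ with finitely many parameters. By Gronwall's inequality, on a bounded time interval the derivatives of order at most $n$ of its flow and of the inverse diffeomorphisms, with respect to the point and the parameters, are bounded in terms of the same derivatives of the field. Time derivatives are then bounded by means of the differential equation. Apply this to the formulas above, writing $d^lf(x)(h_1,\dots,h_l)$ as a derivative of $f(x+\sum\varepsilon_ih_i)$ with respect to the parameters $\varepsilon_i$.

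\begin{lemma}\label{coord}
The Fr\'echet space $V=W\times\R$ carries a controlled regular Lie group structure with unit $0$ such that the last coordinate $y:V\to\R$ is a quasimorphism and $y\circ\exp$ is bounded.
\end{lemma}

\begin{proof}
Put $q(X)=\psi(\phi^X_1)$. This is a homogeneous quasimorphism on $P$. After scaling $\psi$ we have $q(X_0)=1$ for some $X_0$. By \eqref{e6} and fact (2), $q\circ\exp=0$. By fact (3) and Gronwall's inequality,
\begin{equation}\label{e7}
|q(X)|\le C'\sup_{0\le t\le1}\|X(t)\|_{C^1}.
\end{equation}

We first smooth $q$. Let $\mathcal H$ be the Hilbert space obtained by completing the restrictions of the elements of $W$ to $[0,1]\times S^2$ in the Sobolev norm $H^4$, which dominates the $C^2$-norm. We have $(X^{-1}*Y)(t)=(\phi_t^X)^*(Y(t)-X(t))$. If $X$ stays bounded in $\mathcal H$, then $\phi^X_t$ and its inverse stay bounded in $C^2$ for $0\le t\le1$. So by \eqref{e7} there is a constant $D$ such that each point of $\mathcal H$ has a neighborhood in which $|q(X)-q(Y)|\le D$ for all $X,Y\in W$.

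A smooth partition of unity on $\mathcal H$ now yields a smooth function on $\mathcal H$ whose composite $\tilde q$ with $W\to\mathcal H$ is at bounded distance from $q$. We may assume that $\tilde q(0)=0$. Sets which are bounded in the $C^5$-norm on $[0,1]\times S^2$ have relatively compact images in $\mathcal H$. Hence $\tilde q$ is controlled.

Next define a smooth curve $\gamma:\R\to P$ by $\gamma(a)=(\beta(a-n)X_0)*X_0^n$ for $n\le a\le n+1$, $n\in\mathbb Z$. Then $\gamma(0)=0$, and $q(\gamma(a))-a$ is bounded by \eqref{e7}. Consider the mapping into the direct product group
\[
\Xi:V\to P\times\R,\qquad\Xi(v,y)=\bigl(\gamma(y-\tilde q(v))*v,\ y-\tilde q(v)\bigr).
\]
Its inverse sends $(X,a)$ to $(v,a+\tilde q(v))$, where $v=\gamma(a)^{-1}*X$. Both mappings are controlled, and $\Xi(0)=0$. So the group structure of $P\times\R$, transported to $V$, is controlled and regular. Finally
\[
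q\bigl(\gamma(y-\tilde q(v))*v\bigr)=y-\tilde q(v)+q(v)+O(1)=y+O(1).
\]
Thus $y$ is at bounded distance from a quasimorphism which vanishes on all one parameter subgroups.
\end{proof}

\begin{theorem}\label{noexp}
There are Lie groups $G$ and $H$, both diffeomorphic to Fr\'echet spaces and with the same Lie algebra, such that:
\begin{enumerate}
\item $G$ is regular and $H$ has a smooth exponential mapping.
\item There is no smooth homomorphism $F:G\to H$ with $T_eF=\Id$.
\end{enumerate}
In particular $H$ is not regular, and $G$ and $H$ are not isomorphic.
\end{theorem}

\begin{proof}
Let $V$ be the group of Lemma \ref{coord}, with multiplication $\mu$ and inversion $\nu$. Choose increasing defining seminorms $|(v,y)|_m=\max(|v|_m,|y|)$ on $V$ recursively, so that the following quantities stay bounded in $|\cdot|_m$ whenever all arguments stay bounded in $|\cdot|_{m+1}$:
\begin{itemize}
\item the derivatives of orders $0,\dots,m$ of $\mu$, $\nu$ and $\exp$;
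\item the points $\Evol(Z)(t)$ for $0\le t\le1$, the arguments being the points of $Z([0,1])$.
\end{itemize}
For each $k$ choose $r_{k,k-1},r_{k,k-2},\dots,r_{k,1}$, in this order, so large that we obtain a scale with the following property. For $m<k$ the quantities above have $|\cdot|_m\le r_{k,m}$ whenever all arguments have $|\cdot|_{m+1}\le r_{k,m+1}$.

Put $G=\Lambda(V)=\Lambda(W)\times\Lambda$. By \ref{seq}, each derivative of $\mu$, $\nu$ and $\exp$, applied componentwise, maps bounded sets to bounded sets. By the chain rule the componentwise mappings $\mu$, $\nu$ and $\exp$ preserve smooth curves. So $G$ is a Lie group with a smooth exponential mapping.

Let $Z$ be a smooth curve in the Lie algebra $\Lambda(V)$ of $G$, and put $g_k=\Evol(Z_k)$. By the choice of the scale, $g=(g_k)$ is bounded in $\Lambda(V)$ on $[0,1]$. Applying this to the curves $t\mapsto TZ(Tt)$ for $T\in\R$, we see that $g$ is bounded on all compact intervals. From $g_k'=d\mu(0,g_k)(Z_k,0)$ it follows by induction that the same holds for all componentwise derivatives. So $g$ is an evolution of $Z$. By Theorem \ref{semi}, $G$ is regular.

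Now put
\[
H=\{g\in G:\ y(g_k)=o(k)\}=\Lambda(W)\times K,
\]
with the product manifold structure. By Lemma \ref{K}, a curve $g$ in $H$ is smooth if and only if it is smooth in $G$ and $(y(g_k))_k$ is uniformly $o(k)$ on compact intervals. Since $y$ is a quasimorphism, $H$ is a subgroup and its operations preserve smooth curves. So $H$ is a Lie group. The inclusion $\iota:H\to G$ is a smooth homomorphism with $T_e\iota=\Id$, so the Lie algebras agree. Since $y\circ\exp$ is bounded on $V$, the exponential mapping of $G$ takes values in $H$ and is smooth into $H$. This proves (1).

If $F$ existed, then $\iota\circ F$ would be an endomorphism of the connected group $G$ with derivative $\Id$, hence the identity. So $\iota$ would be surjective. But the sequence $g_k=(0,k)$ lies in $G$ and not in $H$. This proves (2), and then $H$ cannot be regular by \ref{lie}.
\end{proof}

\subsection{Remarks}\label{rem}
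For a single connection or a single homomorphism, the conditions in \ref{main} and \ref{lie} are necessary and sufficient. For a target $H$ we have the implications
\[
\text{regular}\ \Longrightarrow\ \text{conditionally regular}\ \Longrightarrow\ \text{Lie's second theorem for all sources}.
\]
The first cannot be reversed, by \ref{nonreg}. By \ref{noexp} the last property does not follow from the existence of a smooth exponential mapping, not even for regular Fr\'echet sources. So the hypothesis on the source in the result quoted from \cite{Ne} cannot be replaced by regularity.

We do not know whether the second implication can be reversed. Nor do we know whether Lie's second theorem holds for all sources whenever the target is locally exponential.

\end{document}
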